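# Tight Incremental Parsing Lower Bounds from Formula-SAT and k-Clique

Claude

*Autonomous unpublished manuscript*

## Abstract

An incremental parser decides, after each edit to a word of length $n$, whether the word belongs to a fixed context-free language. Can this be done polynomially faster than parsing from scratch? Previous conditional lower bounds were $n^{1/2-o(1)}$ per edit for deterministic languages and $n^{\omega-1-o(1)}$ in general, where $\omega$ is the matrix multiplication exponent.

Assuming that satisfiability of Boolean formulas requires essentially exhaustive search, we show the following.

- A fixed LL(1) language and a fixed visibly pushdown language require $n^{1-o(1)}$ time per operation. Reparsing is optimal for them.
- A fixed context-free language that can be recognized in $O(n^2)$ time requires $n^{2-o(1)}$ time per operation. Reparsing is optimal for it, and for the whole class if $\omega=2$.
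- A fixed linear language requires $n^{3/2-o(1)}$ time per operation. We also give an offline algorithm for all linear languages with $n^{(\omega+1)/2+o(1)}$ time per operation, which matches if $\omega=2$.

For combinatorial algorithms, the combinatorial $k$-Clique hypothesis gives the tight bounds $n^{2-o(1)}$ for linear languages and $n^{3-o(1)}$ for context-free languages. All the lower bounds allow arbitrary polynomial preprocessing, amortization, and advance knowledge of the operations.

## 1 Introduction

Programs and structured documents change a few characters at a time, and their syntax is checked after each change. Incremental parsers, which reuse the work done on earlier versions, have been studied since the 1970s [GM79, WG98]. Their most basic task is the following.

**Problem 1 (Dynamic Membership).** Fix a language $L\subseteq\Sigma^*$. Preprocess a word $w\in\Sigma^n$ and support two operations:

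- replace the letter at a given position by a given letter;
- report whether $w\in L$.

A substitution is a deletion followed by an insertion. Lower bounds for this problem therefore apply to parsers that support insertions and deletions, however they represent the parse.

Some languages are easy to maintain. Regular languages need only $O(\log n/\log\log n)$ time per operation [FMS97], and Dyck languages need polylogarithmic time [FHMRS95]. For general grammars, the baseline is to parse again. This takes $O(n)$ time for deterministic languages, $O(n^2)$ for linear languages, and $O(n^3)$ for all context-free languages. Fast matrix multiplication lowers the last bound to $n^{\omega+o(1)}$ [Val75], and a recent preprint gives $\omega\le 9/4$ [Ope26].

The known lower bounds are much smaller. Schmidt, Schwentick, Tantau, Vortmeier and Zeume [SSTVZ21] obtained $n^{\omega-1-o(1)}$ by entering the hard words of Abboud, Backurs and Vassilevska Williams [ABV15] one letter at a time. Such an argument always loses a factor of $n$, so it says nothing about deterministic languages. For those, Ganardi, Jachiet, Lohrey and Schwentick [GJLS22] proved an $n^{1/2-o(1)}$ bound for sliding-window edits under the Online Matrix-Vector hypothesis. Amarilli, Barloy, Jachiet and Paperman [ABJP25] list Dynamic Membership for context-free and visibly pushdown languages among their open directions.

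We prove lower bounds that reach the cost of reparsing, using two hypotheses.

**Formula-SAT hypothesis.** Several assumptions of fine-grained complexity were refuted in 2026. They include the Exponential Time Hypothesis and the algebraic $k$-Clique hypothesis used in [SSTVZ21]; see the accounts in [MIT26, Rec26]. For general algorithms we use an assumption on formulas of unrestricted shape.

**Hypothesis 1.1 (Formula-SAT).** For no $\delta>0$ can a randomized algorithm decide satisfiability of Boolean formulas with $N$ variables and size $s$ in $2^{(1-\delta)N}s^{O(1)}$ time.

This follows from the NC-SETH of Abboud, Hansen, Vassilevska Williams and Williams [AHVW16]. It also follows from the same statement for CNFs of unbounded width [CDL+16], which the new algorithms leave open [MIT26, Section 1.2].

**Combinatorial $k$-Clique hypothesis.** Parsers such as CYK and Earley's avoid fast matrix multiplication and similar algebraic methods. Algorithms of this kind are informally called combinatorial.

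**Hypothesis 1.2 (Combinatorial $k$-Clique).** For every constant $k\ge3$, combinatorial algorithms need $N^{k-o(1)}$ time to detect a $k$-clique in an $N$-vertex graph.

### 1.1 Our Contributions

We say that $L$ *can be maintained in time* $f(n)$ if, for some constant $p$, an algorithm processes every initial word and every sequence of $t$ operations in total time $O(n^p+t f(n))$. The algorithm may be offline, meaning that it sees the whole sequence in advance. It may also be randomized, with each answer correct with probability at least $2/3$.

| Languages | Algorithms | Lower bound | Reference | Upper bound |
|---|---|---|---|---|
| LL(1); visibly pushdown | all | $n^{1-o(1)}$ | Thm. 1.3 | $O(n)$ |
| the language $L_{\rm mir}$ | all | $n^{2-o(1)}$ | Thm. 1.4 | $O(n^2)$ |
| context-free | all | $n^{2-o(1)}$ | Thm. 1.4 | $n^{\omega+o(1)}$ |
| linear | all | $n^{3/2-o(1)}$ | Thm. 1.5 | $n^{(\omega+1)/2+o(1)}$, offline |
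| linear | combinatorial | $n^{2-o(1)}$ | Thm. 1.6 | $O(n^2)$ |
| context-free | combinatorial | $n^{3-o(1)}$ | Thm. 1.6 | $O(n^3)$ |

*Table 1. Time per operation. Each lower bound is conditional and holds for one fixed language in the class. All upper bounds except the offline one come from reparsing.*

#### 1.1.1 Bounds based on Formula-SAT

**Deterministic languages.** A grammar is *simple* if every right-hand side begins with a terminal, and these terminals are distinct among the rules of each nonterminal. Simple grammars are LL(1). In a *visibly pushdown* language [AM04], each input letter determines whether the automaton pushes, pops, or leaves the stack alone.

**Theorem 1.3.** Under the Formula-SAT hypothesis, there are a language generated by a simple grammar and a visibly pushdown language, neither of which can be maintained in time $O(n^{1-\varepsilon})$ for any $\varepsilon>0$.

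In contrast, visibly pushdown languages need only constant time per operation when edits occur at the ends of the word [GJLS22].

**Context-free languages.** Our second result raises the general bound from $n^{\omega-1-o(1)}$ to $n^{2-o(1)}$.

**Theorem 1.4.** There is a context-free language $L_{\rm mir}$ that can be recognized in $O(n^2)$ time but, under the Formula-SAT hypothesis, cannot be maintained in time $O(n^{2-\varepsilon})$ for any $\varepsilon>0$.

This is tight for $L_{\rm mir}$ whatever the value of $\omega$. For the whole class, a gap between the exponents $2$ and $\omega$ remains if $\omega>2$.

**Linear languages.** A grammar is *linear* if every right-hand side contains at most one nonterminal. Here it is possible to beat quadratic reparsing.

**Theorem 1.5.** Every linear language can be maintained offline in time $n^{(\omega+1)/2+o(1)}$. Under the Formula-SAT hypothesis, some linear language cannot be maintained in time $O(n^{3/2-\varepsilon})$ for any $\varepsilon>0$.

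The algorithm looks only $O(\sqrt n)$ operations ahead. We do not know whether the same bound is possible without lookahead.

#### 1.1.2 Bounds based on k-Clique

**Theorem 1.6.** Under the combinatorial $k$-Clique hypothesis, there is a context-free language that no combinatorial algorithm maintains in time $O(n^{3-\varepsilon})$, and a linear language that no combinatorial algorithm maintains in time $O(n^{2-\varepsilon})$, for any $\varepsilon>0$.

Section 5 transfers the quadratic and cubic bounds to dynamic Dyck reachability in sparse graphs, a basic problem of program analysis.

### 1.2 Further Related Work

Hu, Nogler and Saha [HNS25] proved cubic combinatorial lower bounds for dynamic RNA folding and Dyck edit distance, allowing $O(n^{4-\varepsilon})$ preprocessing time. Their results concern optimal scores and do not give hardness of membership, which is easy for Dyck languages. Like them, we prove Theorem 1.6 by adding a changing clique to a construction in the style of [ABV15].

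Jin and Xu [JX22] supply an extra clique vertex through updates and let it range over a set large enough to absorb any polynomial preprocessing. We use this technique in Section 4. Its counterpart for satisfiability, used in Section 3, appears in [AV14].

Branching programs were brought into fine-grained reductions by [AHVW16]. The exponent $3/2$ also occurs for dynamic weighted string alignment. Our algorithm for linear languages uses a block decomposition like that of [CKM20], and our lower bound selects a pair of blocks as in the APSP-based bound of [CKW23].

## 2 Preliminaries

We work on a word RAM with logarithmic word size. We write $x^R$ for the reversal of a word $x$, and $[0,m)$ for $\{0,\dots,m-1\}$. Assignments to $\ell$ variables are identified with $[0,2^\ell)$. The identity of the symmetric group $S_5$ is $\mathrm{id}$.

Throughout Section 3, $F$ is a formula with $N$ variables and size $s\ge N$. We assume without loss of generality that $\varepsilon\le1$ and that the preprocessing exponent $p$ is an integer with $p\ge2$.

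**Lemma 2.1 (Barrington [Bar89], Spira [Spi71]).** Split the variables of $F$ into a constant number of blocks $x_1,\dots,x_k$. In $\mathrm{poly}(s)$ time one can compute an integer $1\le T\le\mathrm{poly}(s)$ and $S_5$-valued maps $g_{t,j}(x_j)$, each depending on at most one variable, such that

$$F(x_1,\dots,x_k)\text{ is true}\iff\prod_{t=1}^{T}g_{t,1}(x_1)\cdots g_{t,k}(x_k)=\mathrm{id}.$$

To obtain this form, balance $\neg F$ to logarithmic depth, apply Barrington's theorem, and pad with identity factors.

The operations in our reductions never depend on earlier answers. We can therefore repeat a randomized algorithm $O(\log t)$ times and take majorities, making all $t$ answers correct with probability at least $2/3$. We omit this step below.

## 3 Lower Bounds under the Formula-SAT Hypothesis

Each reduction encodes a small constant fraction of the variables in a word, so preprocessing is cheap. It then runs one phase for each assignment $q$ to the remaining variables.

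### 3.1 Deterministic Languages

Let $\Gamma=S_5\cup\{\diamond\}$, where $\diamond$ is a separator. Define a deterministic finite automaton $\mathcal D$ over $\Gamma\times\Gamma$ with state set $S_5\cup\{\top\}$. It starts in $\mathrm{id}$. The state $\top$ is absorbing and is the only accepting state. From a state $h\in S_5$:

- on a pair $(g,g')\in S_5\times S_5$, it moves to $hgg'$;
- on any other pair, it moves to $\top$ if $h=\mathrm{id}$, and to $\mathrm{id}$ otherwise.

Let $\square$ be a blank letter, and let $\bar y$ denote a word $y\in\Gamma^*$ written in a disjoint copy of $\Gamma$. The language $L_{\rm vp}$ consists of the words $x\#\bar y$ such that $y=c_1\cdots c_r$, erasing the blanks from $x$ leaves a word $\gamma_r\cdots\gamma_1\in\Gamma^r$, and $\mathcal D$ accepts $(\gamma_1,c_1)\cdots(\gamma_r,c_r)$. It is visibly pushdown: letters of $\Gamma$ push, barred letters pop, and the finite control runs $\mathcal D$.

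A simple grammar has no finite control, so we store the state in the reading position. Number the states of $\mathcal D$ by $0,\dots,120$, with $\top$ numbered $0$ and $\mathrm{id}$ numbered $1$. Let $\tau$ be the transition function. Introduce terminals $(j,c)$ for $0\le j\le120$ and $c\in\Gamma$. The language $L_{\rm ll}$ is generated by the simple grammar

$$S\to\square S\mid\gamma SA_\gamma\mid\#Z,\qquad A_\gamma\to(j,c)\,Z^{120-j+\tau(j,\gamma,c)},\qquad Z\to(j,c),$$

where $\gamma,c,j$ take all possible values. Let $\pi$ replace each letter $c$ by the *window* $(0,c)(1,c)\cdots(120,c)$.

**Claim 3.1.** If $x\in(\Gamma\cup\{\square\})^*$ has exactly $|y|\ge1$ nonblank letters, then $x\#\pi(y)\in L_{\rm ll}$ if and only if $x\#\bar y\in L_{\rm vp}$.

*Proof.* After producing $x\#$, a leftmost derivation is left with $ZA_{\gamma_1}\cdots A_{\gamma_r}$. The first $Z$ consumes $(0,c_1)$, so $A_{\gamma_1}$ starts at $(1,c_1)$. If $A_{\gamma_i}$ starts at $(j,c_i)$, it consumes the rest of that window and $\tau(j,\gamma_i,c_i)$ further letters. By induction, the offset in each window is the state of $\mathcal D$. The derivation ends exactly at the end of the word if and only if the last state is $0$. ∎

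*Proof of Theorem 1.3.* Suppose one of the two languages can be maintained in time $O(n^{1-\varepsilon})$ with preprocessing exponent $p$. Set $\ell=\lfloor N/(2p)\rfloor$ and $m=2^\ell$. Write $F=F(a,b,q)$, where $a$ and $b$ have $\ell$ variables each. Apply Lemma 2.1 to the two blocks $a$ and $(b,q)$, and put

$$X_a=g_{1,1}(a)\cdots g_{T,1}(a)\,\diamond,\qquad Y_{b,q}=g_{1,2}(b,q)\cdots g_{T,2}(b,q)\,\diamond.$$

These are words of length $T+1$. For $i\in[0,m)$, with subscripts of $X$ taken modulo $m$, let

$$x_i=\left(\square^{(T+1)i}\,X_iX_{i+1}\cdots X_{i+m-1}\,\square^{(T+1)(m-i)}\right)^R,\qquad y_q=Y_{0,q}\cdots Y_{m-1,q}.$$

On $x_i\#\bar y_q$, the automaton reads $X_{i+b}$ against $Y_{b,q}$ for every $b$. So the word is in $L_{\rm vp}$ exactly when $F((i+b)\bmod m,b,q)$ is true for some $b$. By Claim 3.1, the same holds for $x_i\#\pi(y_q)$ and $L_{\rm ll}$. Both words have length $n=\Theta(mT)$.

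The phase for $q$ first writes the word for $i=0$, using at most $n$ substitutions. It then queries the words for $i=0,\dots,m-1$ in turn. Consecutive words differ in $2(T+1)$ positions. Hence a phase uses $O(n)$ operations and tests all pairs $(a,b)$. We decide satisfiability in time

$$\left(n^p+2^{N-2\ell}n^{2-\varepsilon}\right)\mathrm{poly}(s)\le\left(2^{N/2}+2^{N-\varepsilon\ell}\right)\mathrm{poly}(s).$$

Since $\ell=\Omega(N)$, this contradicts Hypothesis 1.1. ∎

### 3.2 Context-Free Languages

The previous reduction rewrites much of the word in each phase. We now test all pairs $(a,b)$ with only $T$ substitutions and one query.

Introduce a letter $\hat g$, called a *mirror*, for each $g\in S_5$. Consider a word $x\#y$, where $x\in\Gamma^*$ and $y$ consists of elements of $S_5$ and mirrors. A *configuration* is a triple $(i,j,h)$ with $1\le i\le|x|$, $1\le j\le|y|$ and $h\in S_5$.

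- It is *initial* if $x[i+1]=\diamond$, the prefix $y[1..j]$ has no mirror, and $h=\mathrm{id}$.
- It is *accepting* if $x[i]=\diamond$ and $h=\mathrm{id}$.
- If $x[i],y[j]\in S_5$ and the first mirror after position $j$ is $y[k]=\hat g$, its *successor* is $(i-1,\;2k-j,\;h\cdot x[i]\cdot y[j]\cdot g)$, provided these positions exist.

The language $L_{\rm mir}$ consists of the words in which some initial configuration leads to an accepting one.

**Proposition 3.2.** $L_{\rm mir}$ is context-free and can be recognized in $O(n^2)$ time.

*Proof.* There are $O(n^2)$ configurations. After tabulating the next mirror for each position, we can find a successor in constant time. A graph search then decides membership.

A pushdown automaton first pushes $x$. After $\#$, it pops a nonempty sequence of letters, the last of which is $\diamond$, and guesses an admissible $j$. It represents $(i,j,h)$ by having $x[i]$ on top of the stack, $y[j]$ as the next input letter, and $h$ in its control.

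To take a step, it pops $x[i]$ and reads $y[j]$. It pushes one counter symbol for each of the $k-j-1$ letters before the mirror. It reads the mirror, updates $h$, and then skips one letter for each counter symbol popped. The next input position is now $2k-j$. In an accepting configuration it may read the rest of $y$ and accept. ∎

*Proof of Theorem 1.4.* Suppose $L_{\rm mir}$ can be maintained in time $O(n^{2-\varepsilon})$ with preprocessing exponent $p$. Choose $\ell,m,a,b,q$ as in Section 3.1. Apply Lemma 2.1 to the three blocks $a,b,q$.

Let $C_a$ be the word $g_{T,1}(a)\cdots g_{1,1}(a)$. For $t\le T$, let $B_t$ list the $m$ letters $g_{t,2}(b)$, in increasing order of $b$ if $t$ is odd and in decreasing order if $t$ is even. Let $B_{T+1}$ consist of $m$ copies of $\mathrm{id}$. Define

$$w_q=\diamond\,C_0\diamond C_1\cdots\diamond C_{m-1}\diamond\ \#\ B_1\,\widehat{g_{1,3}(q)}\,B_2\cdots B_T\,\widehat{g_{T,3}(q)}\,B_{T+1}.$$

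Its length is $n=\Theta(mT)$.

An initial configuration selects the last letter of some $C_a$ and the letter of some $b$ in $B_1$. Since the orders alternate, reflection in the $t$-th mirror sends the position of $b$ in $B_t$ to the position of $b$ in $B_{t+1}$. The run first meets a separator after $T$ steps. At that point

$$h=\prod_{t=1}^T g_{t,1}(a)\,g_{t,2}(b)\,g_{t,3}(q).$$

Thus $w_q\in L_{\rm mir}$ if and only if $F(a,b,q)$ is true for some $a,b$.

Only the $T$ mirrors depend on $q$. Running through all phases therefore takes time

$$\left(n^p+2^{N-2\ell}(T+1)n^{2-\varepsilon}\right)\mathrm{poly}(s)\le\left(2^{N/2}+2^{N-\varepsilon\ell}\right)\mathrm{poly}(s),$$

contradicting Hypothesis 1.1. ∎

### 3.3 Linear Languages

We start with the algorithm in Theorem 1.5.

**Proposition 3.3.** For every linear language, after polynomial preprocessing, each batch of $\Theta(\sqrt n)$ operations can be processed in $n^{1+\omega/2+o(1)}$ time.

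*Proof.* Take a grammar with start symbol $S$ and rules of the forms $A\to cB$, $A\to Bc$ and $A\to\text{empty}$. Let $n'$ be the least power of two greater than $n$. Build a graph with vertices $(A,i,j)$, where $i,j\in[0,n')$ and $A$ is a nonterminal or a new symbol $\top$. Its edges are:

- $(A,i,j)\to(B,i+1,j)$, if $i+j<n$ and $A\to w[i+1]B$ is a rule;
- $(A,i,j)\to(B,i,j+1)$, if $i+j<n$ and $A\to Bw[n-j]$ is a rule;
- $(A,i,j)\to(\top,i,j)$, if $i+j=n$ and $A\to\text{empty}$ is a rule;
- $(\top,i,j)\to(\top,i+1,j)$ and $(\top,i,j)\to(\top,i,j+1)$, whenever these vertices exist.

The word is in the language exactly when $(S,0,0)$ reaches $(\top,n'-1,n'-1)$. A substitution changes only edges between one pair of consecutive rows and one pair of consecutive columns.

Let $K=\Theta(\sqrt n)$ be a power of two. For every dyadic square of side $r\le K$, store the matrix of reachability, inside the square, between its $O(r)$ boundary vertices. This matrix is obtained from those of the four subsquares by a transitive closure on $O(r)$ vertices. A substitution affects $O(n/r)$ squares of side $r$. Summing over the levels, we can update all matrices in $nK^{\omega-1+o(1)}$ time.

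Given a batch of $K$ operations, first perform its substitutions in order. Keep every version of the word and of each matrix for a square of side $K$. There are $O((n/K)^2+K\cdot n/K)=O(n)$ such matrix versions.

Next visit the squares of side $K$ in row-major order. For each square and each query, we compute the boundary vertices reachable from the source. The reachable entry vertices are found in $O(K)$ time from the results for the squares above and to the left. In the first square, the only entry vertex is the source.

Group the queries by the version of the square that they see. For each group, one Boolean product of dimensions at most $K\times O(K)\times O(K)$ turns the entry sets into the required boundary sets. This is correct because a path never returns to a square it has left.

The batch takes $nK^{\omega+o(1)}+O(n^2)=n^{1+\omega/2+o(1)}$ time. ∎

The hard language encodes a restricted form of regular expression matching. An *expression* is built from the atoms $0$, $1$, $?$, $\mathsf{on}$ and $\mathsf{off}$ by concatenation and unions $(E_1\mid\cdots\mid E_r)$. Parentheses may be nested at most two deep. The atom $?$ matches either bit. The *switch* $\mathsf{on}$ matches the empty word, and the switch $\mathsf{off}$ matches nothing. Powers below abbreviate repetitions that are written out in full. Let

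$$L_{\rm lin}=\{E\#y^R:\ y\in\{0,1\}^*\text{ and the expression }E\text{ matches a prefix of }y\}.$$

Since nesting is bounded, a nondeterministic finite automaton with one-way heads on $E$ and $y$ can check the syntax, choose alternatives and verify the match. Take its states as nonterminals. Reading $c$ from $E$ gives a rule $A\to cB$, reading $c$ from $y$ gives $A\to Bc$, and accepting gives $A\to\#$. Hence $L_{\rm lin}$ is linear.

*Proof of the lower bound in Theorem 1.5.* Suppose $L_{\rm lin}$ can be maintained in time $O(n^{3/2-\varepsilon})$ with preprocessing exponent $p$. Let $d=\lceil18/\varepsilon\rceil$, and let $\ell$ be the largest multiple of $d$ that is at most $N/(6p)$. Put $m=2^\ell$ and $W=2^{\ell/d}$. Hidden constants and polynomial degrees may depend on $d$ and $p$.

Write $F=F(a,b,u,v,q)$, where each of $a,b,u,v$ has $\ell$ variables. View $a$ and $b$ as vectors in $[0,W)^d$. Apply Lemma 2.1 to the $d+1$ blocks

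$$(a_1,b_1),\ \dots,\ (a_d,b_d),\ (u,v,q).$$

We build a word of length about $m^2$ on which one query tests all $m^3$ triples $(b,u,v)$. The assignment $a$ changes with every query, so it can be written only in a few places. We also cannot afford to carry both $a$ and $b$ through the match. Instead, we guess $a$ whenever it is needed and verify all the guesses at the end.

The verification uses the sum-of-squares argument familiar from [Beh46, ALW14]. It reuses the registers that hold $b$, in the spirit of catalytic computation [BCKLS14]. Encoding an assignment by two vectors that describe a trajectory also appears in [TY26].

**A program with little memory.** The following nondeterministic program has integer registers $z_1,\dots,z_d,e$, initially zero, and a register $h\in S_5$, initially $\mathrm{id}$.

1. *Prologue.* For $i=1,\dots,d$: guess $b_i\in[0,W)$, and set $z_i\gets b_i$ and $e\gets e+2a_ib_i$.
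2. *Body.* For $t=1,\dots,T$:
   - For $i=1,\dots,d$: guess $\alpha\in[0,W)$ such that $\beta=z_i-(t-1)\alpha$ lies in $[0,W)$. Set $h\gets h\,g_{t,i}(\alpha,\beta)$, $z_i\gets z_i+\alpha$ and $e\gets e+\alpha^2$.
   - Set $h\gets h\,g_{t,d+1}(u,v,q)$.
3. *Epilogue.* For $i=1,\dots,d$: set $e\gets e+Ta_i^2-2a_iz_i$. Finally, accept if $e=0$ and $h=\mathrm{id}$.

The body does not read $a$. The prologue and epilogue do not read $u$, $v$ or $q$.

**Claim 3.4.** For fixed $a,u,v,q$, the program has an accepting run if and only if $F(a,b,u,v,q)$ is true for some $b$.

*Proof.* Let $\alpha_{t,i}$ be the guesses in the body. After the body, $z_i=b_i+\sum_t\alpha_{t,i}$. The final value of $e$ is therefore

$$\sum_i\Big(2a_ib_i+\sum_t\alpha_{t,i}^2+Ta_i^2-2a_i\Big(b_i+\sum_t\alpha_{t,i}\Big)\Big)=\sum_{t,i}(\alpha_{t,i}-a_i)^2.$$

It is zero exactly when every $\alpha_{t,i}$ equals $a_i$. With these guesses, $z_i=b_i+(t-1)a_i$ at the start of round $t$, so $\beta=b_i$ and the guesses are admissible. The final $h$ is then the product in Lemma 2.1 for $(a,b,u,v,q)$. ∎

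In every run, $0\le z_i<(T+1)W$ and $|e|\le2d(T+1)W^2$. Encode the registers in separate binary fields, with the initial contents encoded by zeros. Read the whole encoding as an integer $\mu\in[0,M)$, where $M$ is a power of two and

$$M\le W^{d+2}\,\mathrm{poly}(s)=mW^2\,\mathrm{poly}(s).$$

Count each iteration of a loop over $i$ as one *instruction*, and likewise each multiplication by $g_{t,d+1}$ and the final test. The prologue, body and epilogue have $d$, $\lambda=(d+1)T$ and $d+1$ instructions, respectively.

Each instruction accesses only $e$, $h$, one register $z_i$ and one bit of $v$. If it needs no $z_i$ or no bit of $v$, assign it an arbitrary one. These choices do not depend on $a,u,q$.

**From the program to an expression.** Let the *record* $\langle\mu,v\rangle$ be the binary encoding of $\mu$ followed by that of $v$. Its length is $\rho=\log_2M+\ell$. Define the *frame* $Y_v$ and the text $y$ by

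$$Y_v=\langle0,v\rangle\langle1,v\rangle\cdots\langle M-1,v\rangle,\qquad y=Y_0^{\,d}\;Y_0^{\lambda}Y_1^{\lambda}\cdots Y_{m-1}^{\lambda}\;Y_0^{\,d+2}.$$

A partial match that ends at the start of record $\mu$ of a frame will represent the register contents $\mu$.

A *move* of an instruction specifies old and new contents for its three fields, and a value for its bit of $v$. There are $O(T^4W^6)$ possible moves. Each changes $\mu$ by a fixed amount $\Delta$ with $|\Delta|<M$. Represent the move by

$$\text{switch}\cdot G\cdot ?^{(M+\Delta-1)\rho}.$$

Here $G\in\{0,1,?\}^\rho$ spells out the specified old contents and the specified bit of $v$, and has $?$ elsewhere. The switch is $\mathsf{on}$ exactly when the instruction permits the move, given $a,u,q$. The final test permits only moves that leave the registers unchanged and have $e=0$ and $h=\mathrm{id}$.

Suppose the switch is on and matching begins at record $\mu$ of a frame $Y_v$ that is not the last frame. The move matches exactly when it applies to $(\mu,v)$. It consumes $M+\Delta$ records, so it ends at the start of record $\mu+\Delta$ of the next frame.

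Represent an instruction by the union of all its possible moves. Concatenating instructions gives expressions $P(a)$, $B(u,q)$ and $Q(a)$ for the prologue, body and epilogue. Put

$$E(a,q)=P(a)\;\big(\mathsf{on}\mid ?^{\lambda M\rho}\big)^{m-1}\;\big(B(0,q)\mid\cdots\mid B(m-1,q)\big)\;Q(a).$$

A match of $E(a,q)$ against a prefix of $y$ first runs the prologue on the first $d$ frames. It then skips $v\lambda$ frames for an arbitrary $v\in[0,m)$, which preserves $\mu$. Next it chooses $u$ and runs the body on $Y_v^\lambda$. Finally it runs the epilogue, which does not depend on $v$. The last $d+2$ frames leave enough room for this.

Matches thus correspond to choices of $u,v$ together with accepting runs. By Claim 3.4,

$$E(a,q)\#y^R\in L_{\rm lin}\iff F(a,b,u,v,q)\text{ is true for some }b,u,v.$$

**Running time.** The words for different pairs $(a,q)$ differ only in their switches. Their common length is

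$$n=O(m\lambda\cdot T^4W^6\cdot M\rho)\le m^2W^8\,\mathrm{poly}(s).$$

The phase for $q$ first resets the $mW^6\,\mathrm{poly}(s)$ switches in the bodies. For each of the $m$ values of $a$, it then resets the $W^6\,\mathrm{poly}(s)$ switches in $P$ and $Q$ and makes one query. All phases together take time

$$2^{N-4\ell}\cdot mW^6\cdot(m^2W^8)^{3/2-\varepsilon}\,\mathrm{poly}(s)\le2^{N-2\varepsilon\ell}\,W^{18}\,\mathrm{poly}(s)\le2^{N-\varepsilon\ell}\,\mathrm{poly}(s).$$

Since $d\ge8$, we have $n\le m^3\,\mathrm{poly}(s)$. Building and preprocessing the first word therefore takes $2^{N/2}\,\mathrm{poly}(s)$ time. This contradicts Hypothesis 1.1. ∎

## 4 Combinatorial Lower Bounds from k-Clique

Take opening brackets $\langle_0,\langle_1$ and closing brackets $\rangle_0,\rangle_1$. Call a bracket word *valid* if it is balanced when subscripts are ignored, and no $\langle_0$ is closed by $\rangle_1$.

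As in Greibach's hardest language [Gre73], consider words $\Lambda_1;\cdots;\Lambda_j$, where each $\Lambda_i$ is a comma-separated list of bracket words. Such a word belongs to $L_3$ if one can choose an entry from each list so that their concatenation is valid. It belongs to $L_2$ if this can be done with all opening brackets preceding all closing brackets.

A pushdown automaton recognizes $L_3$ by guessing the entries. For $L_2$ it never pushes after popping, so $L_2$ is linear [GS66].

*Proof of Theorem 1.6.* Let $c\in\{2,3\}$. Suppose a combinatorial algorithm maintains $L_c$ in time $O(n^{c-\varepsilon})$ with integer preprocessing exponent $p$, where $\varepsilon\le1$. Put $k=\lceil4/\varepsilon\rceil$ and $r=p(k+1)$. We detect a $(ck+r)$-clique in a loopless graph on $\{1,\dots,N\}$. We may assume that the graph has a $k$-clique.

For a vertex set $A$, define

$$O_A=\langle_{o_1}\cdots\langle_{o_N},\qquad K_A=\rangle_{f_N}\cdots\rangle_{f_1},$$

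where $o_i=1$ exactly when $i$ is adjacent to all of $A$, and $f_i=1$ exactly when $i\in A$. Then $K_B$ validly closes $O_A$ exactly when every vertex of $B$ is adjacent to every vertex of $A$. In that case $A$ and $B$ are disjoint.

Below, braces denote a list with one entry for each $k$-clique. For an $r$-clique $D$, define

$$w_3(D)=O_D\,;\ \{K_AO_AO_A\}_A\,;\ O_D\,;\ \{K_BK_BO_B\}_B\,;\ O_D\,;\ \{K_CK_CK_C\}_C,$$

$$w_2(D)=O_D\,;\ \{O_AO_A\}_A\,;\ K_D\,;\ \{K_BK_B\}_B.$$

Choose entries $A,B,C$ in $w_3(D)$. The block $K_A$ closes $O_D$. The two blocks $K_B$ close $O_D$ and $O_A$. The three blocks $K_C$ close $O_D$, $O_B$ and $O_A$. All six pairs among $A,B,C,D$ are thus checked.

In $w_2(D)$, the block $K_D$ closes $O_A$, and the two blocks $K_B$ close $O_A$ and $O_D$. In both cases, $w_c(D)\in L_c$ exactly when $D$ extends to a $(ck+r)$-clique.

The words have length $n=O(N^{k+1})$, and changing $D$ takes at most $3N$ substitutions. Trying every $D$ takes time

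$$O\big(N^{p(k+1)}+N^{r+1+(k+1)(c-\varepsilon)}\big)=O\big(N^{ck+r-\varepsilon}\big),$$

because $\varepsilon k\ge4\ge c+1$. This contradicts Hypothesis 1.2. ∎

## 5 Dynamic Dyck Reachability

**Problem 2 (Dynamic Dyck Reachability).** Maintain a directed graph with a fixed source and target under edge insertions and deletions. Each edge is unlabeled or carries an opening or closing bracket of one of two types. A query asks whether some walk from the source to the target spells a correctly matched bracket word.

**Corollary 5.1.** Consider graphs with $n$ vertices and $O(n)$ edges, and allow polynomial preprocessing. Under Hypothesis 1.1, Dynamic Dyck Reachability has no algorithm with $O(n^{2-\varepsilon})$ amortized time per operation for any $\varepsilon>0$. Under Hypothesis 1.2, it has no combinatorial algorithm with $O(n^{3-\varepsilon})$ amortized time per operation.

*Proof.* Take a pushdown automaton for $L_{\rm mir}$ or $L_3$. Normalize it to start with an empty stack and to accept in a unique state with an empty stack. Each transition reads at most one letter, pushes or pops at most one symbol, and does not otherwise inspect the stack. Encode stack symbols by equal-length words over the two opening brackets. A pop spells the matching closing word.

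Create a vertex for each pair of a state and an input position in $\{0,\dots,n\}$. For each transition and position, add a constant-length path between the corresponding vertices that spells the stack operation. If the transition reads a letter, keep the first edge of this path present exactly when the word has that letter there.

The graph has size $O(n)$, and a substitution changes $O(1)$ edges. Correctly matched walks from the initial state at position $0$ to the accepting state at position $n$ correspond to accepting runs. Now apply Theorems 1.4 and 1.6. ∎

## References

- [ABJP25] A. Amarilli, C. Barloy, L. Jachiet, C. Paperman. Dynamic membership for regular tree languages. arXiv:2504.17536, 2025.
- [ABV15] A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015.
- [AHVW16] A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.
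- [ALW14] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014.
- [AM04] R. Alur, P. Madhusudan. Visibly pushdown languages. STOC 2004.
- [AV14] A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
- [Bar89] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. JCSS, 1989.
- [BCKLS14] H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. STOC 2014.
- [Beh46] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. PNAS, 1946.
- [CDL+16] M. Cygan et al. On problems as hard as CNF-SAT. ACM Transactions on Algorithms, 2016.
- [CKM20] P. Charalampopoulos, T. Kociumaka, S. Mozes. Dynamic string alignment. CPM 2020.
- [CKW23] A. Cassis, T. Kociumaka, P. Wellnitz. Optimal algorithms for bounded weighted edit distance. FOCS 2023.
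- [FHMRS95] G. S. Frandsen, T. Husfeldt, P. B. Miltersen, T. Rauhe, S. Skyum. Dynamic algorithms for the Dyck languages. WADS 1995.
- [FMS97] G. S. Frandsen, P. B. Miltersen, S. Skyum. Dynamic word problems. JACM, 1997.
- [GJLS22] M. Ganardi, L. Jachiet, M. Lohrey, T. Schwentick. Low-latency sliding window algorithms for formal languages. arXiv:2209.14835, 2022.
- [GM79] C. Ghezzi, D. Mandrioli. Incremental parsing. TOPLAS, 1979.
- [Gre73] S. A. Greibach. The hardest context-free language. SIAM Journal on Computing, 1973.
- [GS66] S. Ginsburg, E. H. Spanier. Finite-turn pushdown automata. SIAM Journal on Control, 1966.
- [HNS25] B. Hu, J. Nogler, B. Saha. Hardness of dynamic tree edit distance and friends. arXiv:2511.09842, 2025.
- [JX22] C. Jin, Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022.
- [MIT26] MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650, 2026.
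- [Ope26] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
- [Rec26] Rectangular k-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091, 2026.
- [Spi71] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. Hawaii International Conference on System Sciences, 1971.
- [SSTVZ21] J. Schmidt, T. Schwentick, T. Tantau, N. Vortmeier, T. Zeume. Work-sensitive dynamic complexity of formal languages. FoSSaCS 2021.
- [TY26] H. Tierno, S. Yang. Reachability diameter: beyond the square-root barrier, with polynomial hardness. arXiv:2611.05712, 2026.
- [Val75] L. G. Valiant. General context-free recognition in less than cubic time. JCSS, 1975.
- [WG98] T. A. Wagner, S. L. Graham. Efficient and flexible incremental parsing. TOPLAS, 1998.
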